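\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}[1]{#1\langle x\rangle}
\newcommand{\VF}{\mathrm{VF}^{\mathrm{nc}}}
\newcommand{\VBP}{\mathrm{VBP}_2^{\mathrm{nc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Noncommutative formulas and branching programs of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over any field of characteristic different from two, a noncommutative formula of size $s$ can be approximated by an algebraic branching program of width two and length polynomial in $s$. Hence the two models define the same border complexity class. This extends the commutative theorem of Bringmann, Ikenmeyer and Zuiddam to the free associative algebra. The main step is a simulation of products by squares with polynomial overhead.

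In contrast to the commutative case, programs with invertible factors do not suffice: they cannot approximate $1-xyz$ at any length. We determine which elementary matrices they do approximate, and we obtain a version of Cohn's theorem on reversible polynomials with polynomial size bounds.
\end{abstract}

\maketitle

\section{Introduction}

Ben-Or and Cleve \cite{BC} proved that an algebraic formula can be evaluated as an entry of a product of polynomially many $3\times3$-matrices, whose entries are variables or constants. Their construction works over arbitrary rings, and so it applies equally to the noncommutative formulas studied by Nisan \cite{N}. For $2\times 2$-matrices the situation is more delicate. Allender and Wang \cite{AW} showed that $x_1x_2+x_3x_4+\dots+x_{15}x_{16}$ is not an entry of any product of $2\times2$-matrices of affine forms. Bringmann, Ikenmeyer and Zuiddam \cite{BIZ} then discovered that this obstruction disappears when approximations are allowed, provided that the variables commute and the characteristic is not two.

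\smallskip

Let $\FF$ be a field and let $\fa{\FF}=\FF\langle x_1,\dots,x_n\rangle$ be the free associative algebra. Its elements are called \emph{polynomials}, and those of degree at most one are called \emph{affine}. A \emph{program of width two} and \emph{length} $N$ is a product
$$
M_1M_2\cdots M_N
$$
of $2\times2$-matrices with affine entries, and it \emph{computes} each of the four entries of this product. A program or a formula over $\FF(\eps)$, with $\eps$ a central indeterminate, \emph{approximates} $f\in\fa{\FF}$ if it computes an element of $f+\eps\,\fa{\FF[[\eps]]}$. Three kinds of matrices will occur, namely
$$
E(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad
L(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad
D(f)=\begin{pmatrix}1+f&0\\0&1\end{pmatrix}.
$$
The \emph{continuant} $K(f_1,\dots,f_N)$ is the upper left entry of $Q(f_1)\cdots Q(f_N)$, where $Q(f)=\left(\begin{smallmatrix}f&1\\1&0\end{smallmatrix}\right)$. We write $f^*$ for the polynomial obtained from $f$ by reading every monomial backwards, and call $f$ \emph{reversible} if $f^*=f$.

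From now on, \emph{the characteristic of $\FF$ is different from two}.
\medskip

In this article, we settle the question of whether width two suffices to approximate noncommutative formulas efficiently. We know of no earlier answer to it.

The method of \cite{BIZ} does not decide the question. It approximates $E(f^2)$ using two copies of $E(f)$, and then recovers products from squares. For noncommuting $a$ and $b$, squares only give the \emph{Jordan product}
$$
a\circ b=ab+ba .
$$
This difficulty is not an artefact of the proof. The programs of \cite{BIZ} have invertible factors, and we will see that no program with invertible factors approximates $1-xyz$ (Theorem~\ref{thm:determinant} and Example~\ref{ex:obstruction}). In particular, the continuant with affine arguments, which is complete for commutative formulas under approximation, does not even approximate all noncommutative cubics.
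\medskip

Our main result is that the answer is nevertheless positive. A noncommutative formula of size $s$ is approximated by a program of width two and length at most $5s^{40}$ (Theorem~\ref{thm:widthtwo}). It follows that the border classes of the two models coincide (Corollary~\ref{cor:classes}). Over an infinite field, the formula is also an exact sum of polynomially many such programs (Corollary~\ref{cor:exact}).

The proof rests on a statement of independent interest: a formula can be rewritten, at polynomial cost, so that its only nonlinear operation is squaring and its leaves are monomials of degree at most two (Theorem~\ref{thm:squares}). This cannot be done one gate at a time, since $ab$ is not a Jordan polynomial in $a$ and $b$. Instead, we carry along the products of all \emph{pairs} of subformulas. Passing to the next level of the formula then produces products of at most four subformulas, and these reduce to pairs again by a fixed identity. Non-invertible factors are needed only at the leaves.

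In Section~\ref{sec:invertible}, we show that $E(f)$ can be approximated with invertible factors precisely when $f$ is a Jordan polynomial (Theorem~\ref{thm:jordan}). By a theorem of Cohn \cite{C}, in at most three variables these are just the reversible polynomials. In Section~\ref{sec:reversible}, we prove that Cohn's theorem holds with polynomial size bounds (Theorem~\ref{thm:cohn}). As a consequence, continuants approximate reversible formulas in three variables efficiently (Corollary~\ref{cor:three}).
\medskip

The closest earlier work is \cite{BIZ}, from which we take the approximation of a square and the treatment of iterated approximations. We also use the balancing of formulas due to Brent \cite{Br} and the interpolation argument of Bini \cite{Bi}. The Jordan identities below are elementary, and the argument in Appendix~\ref{app} is in the tradition of the work of Herstein and Osborn on symmetric elements, see \cite{H}. Commutative programs of width two in characteristic two are studied in \cite{D}. We make no claim about that characteristic, and we have not tried to optimise our exponents.

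\section{Square formulas for noncommutative polynomials}\label{sec:squares}

A \emph{formula} is a rooted binary tree whose leaves are variables or scalars, and whose inner nodes are additions or (ordered) multiplications. Its \emph{size} is its number of leaves. We let $\cF_d$ denote the set of polynomials which have a formula of depth at most $d$. Thus $\cF_0$ consists of the variables and the scalars, and every element of $\cF_{d+1}$ has the form $a+b$ or $ab$ with $a,b\in\cF_d$. Note that $\cF_d$ contains $1$ and is closed under $f\mapsto f^*$.

We recall Brent's argument \cite{Br}, keeping track of the order of the factors.

\begin{lem}\label{lem:depth}
If $f$ has a formula of size $s$, then $f\in\cF_d$ for some $d\le 3\log_{3/2}s$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. For $s\ge2$, walk down from the root, always to a child with the most leaves, and stop at the first node with at most $2s/3$ leaves. This node has more than $s/3$ leaves. Let $g$ be its value. Then
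$$
f=ugv+w .
$$
Here $u$ (respectively $v$) is the ordered product of the left (respectively right) siblings at the multiplication nodes of the path, and $w$ is the value of the formula after $g$ has been replaced by $0$. Each of $u,g,v,w$ has a formula of size at most $2s/3$. The displayed expression adds at most $3$ to the depth, and the claim follows.
\end{proof}

We now introduce the formulas that products of $2\times2$-matrices can follow directly.

\begin{defn}\label{defn:square}
Let $\Lambda$ be a set of polynomials. The \emph{square formulas over $\Lambda$}, with their \emph{weights} and \emph{heights}, are defined recursively. Each element of $\Lambda$ is a square formula of weight $1$ and height $0$. If $\varphi$ and $\psi$ are square formulas and $\lambda\in\FF$, then so are
\begin{itemize}
\item[$(a)$] $\lambda\varphi$, with the weight and the height of $\varphi$,
\item[$(b)$] $\varphi+\psi$, with the sum of the two weights and the larger of the two heights,
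\item[$(c)$] $\varphi^2$, with twice the weight of $\varphi$ and height one more than that of $\varphi$.
\end{itemize}
We write $\Lambda_k$ for the set of monomials of degree at most $k$, including $1$. A \emph{Jordan polynomial} is a polynomial which has a square formula over $\Lambda_1$.
\end{defn}

We have
\begin{equation}\label{eq:polarise}
a\circ b=\tfrac12\bigl((a+b)^2-(a-b)^2\bigr).
\end{equation}
Hence, if $a$ and $b$ have square formulas of weights $w_a$ and $w_b$, then $a\circ b$ has one of weight $4(w_a+w_b)$, and the height increases by one. It also follows that the Jordan polynomials are spanned by $1$ and the iterated Jordan products of variables. In particular, they form a graded subspace, and all of them are reversible. The following example shows what is gained by admitting quadratic leaves.

\begin{ex}\label{ex:cubic}
The monomial $xyz$ is not reversible, so it has no square formula over $\Lambda_1$. However, expanding the right-hand side shows that
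\begin{equation}\label{eq:triple}
2abc=a\circ(bc)+(ab)\circ c-b\circ(ca)
\end{equation}
in any associative algebra. So $xyz$ has a square formula over $\Lambda_2$, of weight $24$ and height $1$.
\end{ex}

Applying \eqref{eq:triple} to a long monomial, one letter at a time, leads to exponential weight. The next theorem shows that this growth can be avoided for every formula.

\begin{thm}\label{thm:squares}
For all $f,g\in\cF_d$, the product $fg$ has a square formula over $\Lambda_2$ of weight at most $212^d$ and height at most $2d$.
\end{thm}

\begin{proof}
We use induction on $d$. For $d=0$, the product is a scalar multiple of a leaf.

Suppose that the claim holds for $d$, and put $w=212^d$. Since $1\in\cF_d$, the bounds $w$ and $2d$ apply to single elements of $\cF_d$ as well as to products of two. Let $f\in\cF_{d+1}$. Then $f$ is $a+b$ or $ab$ with $a,b\in\cF_d$, so $f$ has a square formula of weight at most $2w$ and height at most $2d$.

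We first consider $fc$ and $cf$ for $c\in\cF_d$. If $f=a+b$, each of these is a sum of two products of pairs from $\cF_d$, and has weight at most $2w$. If $f=ab$, each is a product of three elements of $\cF_d$. By \eqref{eq:triple}, it is then a linear combination of three Jordan products, in which every argument is an element of $\cF_d$ or a product of two such elements. By \eqref{eq:polarise}, each of the three has weight at most $8w$. In both cases, $fc$ and $cf$ have square formulas of weight at most $24w$ and height at most $2d+1$.

Now let $g\in\cF_{d+1}$. If $g=c+e$ with $c,e\in\cF_d$, then $fg=fc+fe$ has weight at most $48w$ and height at most $2d+1$. If $g=ce$, then \eqref{eq:triple} gives
$$
2fg=f\circ(ce)+(fc)\circ e-c\circ(ef).
$$
All six arguments have been dealt with above. The resulting weight is at most
$$
4(2w+w)+4(24w+w)+4(w+24w)=212w,
$$
and the height is at most $2d+2$.
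\end{proof}

Taking $g=1$ and using Lemma~\ref{lem:depth}, we obtain a bound in terms of size.

\begin{cor}\label{cor:squares}
A polynomial with a formula of size $s$ has a square formula over $\Lambda_2$ whose weight $w$ and height $h$ satisfy $w\le s^{40}$ and $4^h\le s^{21}$.
\end{cor}

\begin{proof}
We have $3\log_{3/2}212<40$ and $3\log_{3/2}16<21$.
\end{proof}

\section{Approximating formulas by programs of width two}\label{sec:widthtwo}

For a $2\times2$-matrix $M$ over $\fa{\FF[\eps,\eps^{-1}]}$ and a polynomial $f\in\fa{\FF}$, we write $M\approx f$ if $M=E(f)+\eps N$ for some matrix $N$ over $\fa{\FF[\eps]}$. In this case, the upper right entry of $M$ approximates $f$. The \emph{$\eps$-degree} of $M$ is the largest exponent of $\eps$ occurring in it. We call a matrix \emph{basic} if it is one of
$$
E(c),\qquad E(cx_i),\qquad L(c),\qquad D(cx_i),\qquad\text{with } c\in\FF[\eps,\eps^{-1}].
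$$

\begin{thm}\label{thm:widthtwo}
Let $f\in\fa{\FF}$ have a formula of size $s$. Then there is a product $M$ of at most $5s^{40}$ basic matrices with $M\approx f$. Moreover, $M$ can be chosen to have $\eps$-degree at most $2s^{61}$.
\end{thm}

We prepare for the proof with two approximations. The first handles the quadratic leaves. The second is the squaring construction of \cite{BIZ}, written in terms of elementary matrices.

\begin{lem}\label{lem:gadgets}
The following hold.

$(i)$ For variables $x$ and $y$, not necessarily distinct, we have
$$
D(\eps x)\,E(\eps^{-1}y)\,D(-\eps x)\,E(-\eps^{-1}y)\approx xy,
$$
and this product has $\eps$-degree $2$.

$(ii)$ Let $M(\eps)\approx f$ have $\eps$-degree at most $\delta$, and put
$$
M_\pm=\diag(\pm\eps^{-1},1)\,M(\eps^3)\,\diag(\pm\eps,1).
$$
Then $M_+L(-\eps^2)M_-\approx f^2$, and this product has $\eps$-degree at most $6\delta+4$.
\end{lem}

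\begin{proof}
The product in $(i)$ is equal to
$$
\begin{pmatrix}1-\eps^2x^2&xy+\eps x^2y\\0&1\end{pmatrix}.
$$

For $(ii)$, conjugation by $\diag(\pm\eps^{-1},1)$ changes exponents of $\eps$ by at most one. Hence $M_\pm=E(\pm\eps^{-1}f)+\eps^2N_\pm$, where $N_\pm$ has entries in $\fa{\FF[\eps]}$. The matrices $E(\pm\eps^{-1}f)$ have at most a simple pole at $\eps=0$. So every term of $M_+L(-\eps^2)M_-$ which involves $N_+$ or $N_-$ is divisible by $\eps$. The remaining term is
$$
E(\eps^{-1}f)\,L(-\eps^2)\,E(-\eps^{-1}f)=\begin{pmatrix}1-\eps f&f^2\\-\eps^2&1+\eps f\end{pmatrix},
$$
as required. Finally, no exponent of $\eps$ in $M_\pm$ exceeds $3\delta+1$, which gives the degree bound.
\end{proof}

\begin{prop}\label{prop:simulation}
Let $f$ have a square formula over $\Lambda$ of weight $w$ and height $h$.

$(a)$ There is a product $M\approx f$ of at most $2w-1$ matrices of the forms $E(cm)$ and $L(c)$, with $m\in\Lambda$ and $c\in\FF[\eps,\eps^{-1}]$.

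$(b)$ If $\Lambda=\Lambda_2$, there is a product $M\approx f$ of at most $5w-1$ basic matrices.

\noindent In both cases, $M$ can be chosen to have $\eps$-degree at most $2w\,4^h$.
\end{prop}

\begin{proof}
Put $k=1$ in case $(a)$ and $k=4$ in case $(b)$. We construct a product of length at most $(k+1)w-1$ by induction on the square formula.

In both cases, the set of permitted factors is closed under the substitution $\eps\mapsto\eps^3$. It is also closed under conjugation by $\diag(\lambda,1)$, for any unit $\lambda$ of $\FF[\eps,\eps^{-1}]$. Indeed, this conjugation sends $E(a)$ to $E(\lambda a)$ and $L(c)$ to $L(\lambda^{-1}c)$, and it fixes $D(a)$.

A leaf $m$ is represented by $E(m)$, except for the quadratic leaves in case $(b)$, where we use Lemma~\ref{lem:gadgets}~$(i)$. For a scalar multiple $\lambda\varphi$ we conjugate by $\diag(\lambda,1)$, or take $E(0)$ if $\lambda=0$. For a sum we multiply the two products, using $E(a)E(b)=E(a+b)$. Lengths add and $\eps$-degrees at most add, so both bounds are preserved.

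Finally, let $\varphi$ have weight $w$ and height $h$. For $\varphi^2$ we use Lemma~\ref{lem:gadgets}~$(ii)$. The length is then at most $2\bigl((k+1)w-1\bigr)+1=(k+1)\cdot2w-1$, and the $\eps$-degree is at most $12w\,4^h+4\le 2\cdot 2w\cdot4^{h+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widthtwo}]
Apply Proposition~\ref{prop:simulation}~$(b)$ to the square formula given by Corollary~\ref{cor:squares}.
\end{proof}

We consider families of polynomials whose numbers of variables grow at most polynomially. Let $\VF$ be the class of families with formulas of polynomial size, and let $\VBP$ be the class of families with programs of width two and polynomial length. The \emph{border classes} $\overline{\VF}$ and $\overline{\VBP}$ are defined in the same way, with approximation in place of exact computation.

\begin{cor}\label{cor:classes}
We have $\overline{\VBP}=\overline{\VF}$.
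\end{cor}

\begin{proof}
Cutting a program into two halves writes each of its entries as a sum of two products of entries of the halves. So, over any field, an entry of a program of length $N$ has a formula of size at most $4N^2(2n+1)$. This gives one inclusion.

For the other, let $f$ be approximated by a formula of size $s$ over $\FF(\eps)$, with value $p$. We apply Theorem~\ref{thm:widthtwo} to $p$ over the field $\FF(\eps)$, with a new parameter $\eta$. This gives a program of length at most $5s^{40}$ which computes $p+\eta r$, for some $r\in\fa{\FF(\eps)[\eta]}$. Only finitely many elements of $\FF(\eps)$ occur as coefficients in $r$. Hence, after substituting $\eta=\eps^k$ with $k$ sufficiently large, the program approximates $f$.
\end{proof}

The bound on the $\eps$-degree allows us to remove the approximation by interpolation, as in \cite{Bi}.

\begin{cor}\label{cor:exact}
Let $\FF$ be infinite. A polynomial with a formula of size $s$ is a linear combination of at most $2s^{61}+1$ polynomials, each computed exactly by a program of width two and length at most $5s^{40}$. Hence $\VF$ consists precisely of the families which are sums of polynomially many programs of width two and polynomial length.
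\end{cor}

\begin{proof}
The upper right entry $p(\eps)$ of the product in Theorem~\ref{thm:widthtwo} is a polynomial in $\eps$ of degree at most $2s^{61}$, with $p(0)=f$. So $f$ is a linear combination of the values of $p$ at any $2s^{61}+1$ distinct non-zero elements of $\FF$. Each such value is computed by a program over $\FF$. The converse in the last sentence follows from the first paragraph of the previous proof.
\end{proof}

\begin{rem}
The constant terms in the factors are essential. If all entries are homogeneous of degree one, then the coefficient matrices of Nisan \cite{N} have rank at most two, and this property passes to limits.
\end{rem}

\section{Programs with invertible factors and continuants}\label{sec:invertible}

The factors $D(cx_i)$ with $c\ne0$ in Theorem~\ref{thm:widthtwo} are not invertible over the free algebra. In this section, we show that non-invertible factors cannot be avoided. We begin by describing the invertible ones.

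\begin{lem}\label{lem:invertible}
Let $\KK$ be a field, and let $M$ be a $2\times2$-matrix with affine entries which is invertible over $\fa{\KK}$. Then $M=CE(\ell)C'$, where $C,C'\in\mathrm{GL}_2(\KK)$ and $\ell$ is affine.
\end{lem}

\begin{proof}
The constant term of $M$ is invertible, so we may assume that $M=I+N$ with $N=\sum_iN_ix_i$ and $N\neq 0$. If we let the variables commute, then $\det M=1+\tr N+\det N$ is a unit of the polynomial ring. Hence $\tr N=\det N=0$, and every $N_i$ is nilpotent. After a conjugation, some $N_i$ equals $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $j\ne i$ and write $N_j=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. The coefficient of $x_ix_j$ in $\det N$ is $-c$, so $c=0$. Then $\det N_j=0$ gives $a=0$. Thus $M=E(\ell)$.
\end{proof}

A commutative continuant is unchanged when its arguments are reversed. The next result is the form that this symmetry takes over the free algebra. Its first step is the classical formula for the inverse of a product of continuant matrices.

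\begin{thm}\label{thm:determinant}
Let $f\in\fa{\FF}$ be approximated by a program of width two, of any length, whose factors are invertible over $\fa{\FF(\eps)}$. Then
$$
\det f(X)=\det f^*(X)
$$
for every $k\ge1$ and every tuple $X$ of $k\times k$-matrices over $\FF$.
\end{thm}

\begin{proof}
For a matrix over $\fa{\FF(\eps)}$, put
$$
\begin{pmatrix}p&q\\r&t\end{pmatrix}^{\dagger}=\begin{pmatrix}t^*&-q^*\\-r^*&p^*\end{pmatrix}.
$$
Then $(MN)^\dagger=N^\dagger M^\dagger$. We also have $E(\ell)^\dagger=E(\ell)^{-1}$ for affine $\ell$, and $C^\dagger=\det(C)\,C^{-1}$ for an invertible constant matrix $C$.

Let $M=\left(\begin{smallmatrix}p&q\\r&t\end{smallmatrix}\right)$ be the value of the program. After multiplying by permutation matrices, we may assume that $p$ is the entry which approximates $f$. By Lemma~\ref{lem:invertible}, $M$ is a product of matrices $E(\ell)$ and invertible constant matrices. Let $\Delta$ be the product of the determinants of the latter. Then $MM^\dagger=\Delta I$, and so
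$$
M\begin{pmatrix}1&-q^*\\0&p^*\end{pmatrix}=\begin{pmatrix}p&0\\r&\Delta\end{pmatrix}.
$$
We substitute $X$ and take determinants of $2k\times2k$-matrices. Since $\det M(X)=\Delta^k$, we obtain $\det p^*(X)=\det p(X)$. Both sides lie in $\FF[[\eps]]$, and setting $\eps=0$ gives the claim.
\end{proof}

\begin{ex}\label{ex:obstruction}
Let $f=1-xyz$, and substitute the $2\times2$ matrix units $x=e_{11}$, $y=e_{12}$ and $z=e_{21}$. Then $xyz=e_{11}$ and $zyx=0$, so $\det f(X)=0$ and $\det f^*(X)=1$. Hence no program with invertible factors approximates $f$. In particular, no continuant with affine arguments does. On the other hand, Example~\ref{ex:cubic} and Proposition~\ref{prop:simulation}~$(b)$ give a product $M\approx f$ of at most $124$ basic matrices.
\end{ex}

If we ask for the whole matrix $E(f)$, rather than a single entry, we can say exactly what invertible factors achieve.

\begin{thm}\label{thm:jordan}
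For $f\in\fa{\FF}$, the following are equivalent.

$(a)$ There is a program of width two over $\FF(\eps)$, with invertible factors, whose value has entries in $\fa{\FF[[\eps]]}$ and reduces to $E(f)$ modulo $\eps$.

$(b)$ $f$ is a Jordan polynomial.
\end{thm}

\begin{proof}
That $(b)$ implies $(a)$ is Proposition~\ref{prop:simulation}~$(a)$ with $\Lambda=\Lambda_1$.

Assume $(a)$. Let $\tau$ be a further central indeterminate, and put $\KK=\FF(\tau)((\eps))$. Call a noncommutative power series over $\KK$ a \emph{Jordan series} if each of its homogeneous components is a $\KK$-linear combination of Jordan polynomials. Jordan series are closed under linear combinations and Jordan products. Since $2z^{k+1}=z\circ z^k$, they are closed under powers. By the geometric series, the inverse of a Jordan series with non-zero constant term is again a Jordan series.

Using Lemma~\ref{lem:invertible}, we write the program as a product of matrices $E(\ell)$ and invertible constant matrices. We apply these one after another, from right to left, to the column $(\tau,1)^T$. At every stage, the constant term of the current column $(u,v)^T$ is the image of $(\tau,1)^T$ under an element of $\mathrm{GL}_2(\FF(\eps))$. So the constant term of $v$ is non-zero, and $z=uv^{-1}$ is defined.

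Initially $z=\tau$. The factor $E(\ell)$ replaces $z$ by $z+\ell$. A constant factor replaces $z$ by an expression $(az+b)(cz+d)^{-1}$. This is a linear combination of $1$ and $z$ if $c=0$, and of $1$ and $(cz+d)^{-1}$ otherwise. Hence $z$ is a Jordan series at every stage.

At the end, $u$ and $v$ have coefficients in $\FF(\tau)[[\eps]]$, and reduce to $\tau+f$ and $1$ modulo $\eps$. So $z$ has coefficients in the same ring and reduces to $\tau+f$. Let $k\ge1$, and take any $\FF$-linear functional on the forms of degree $k$ which vanishes on the Jordan polynomials. It vanishes on the degree $k$ component of $z$, and therefore on that of $f$. This proves $(b)$.
\end{proof}

We have $E(a)=Q(a)Q(0)$ and $L(c)=Q(0)Q(c)$. Moreover, the upper right entry of a matrix $M$ is the upper left entry of $MQ(0)$. So Proposition~\ref{prop:simulation}~$(a)$ has the following consequence.

\begin{cor}\label{cor:continuant}
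A polynomial with a square formula over $\Lambda$ of weight $w$ is approximated by a continuant with fewer than $4w$ arguments, each a scalar multiple of $1$ or of an element of $\Lambda$. In particular, a polynomial with a formula of size $s$ is approximated by a continuant with fewer than $4s^{40}$ arguments of degree at most two.
\end{cor}

By Example~\ref{ex:obstruction}, the degree two in this statement cannot be lowered.

\section{Square formulas for reversible polynomials}\label{sec:reversible}

We write $\{f\}=f+f^*$. A \emph{tetrad} is a polynomial $\{x_ix_jx_kx_l\}$ with $i<j<k<l$. Cohn \cite{C} proved that the reversible polynomials are exactly those generated by $1$, the variables and the tetrads under linear combinations and Jordan products. He also showed that a tetrad is not a Jordan polynomial. We now prove that passing to Cohn's generators costs only a polynomial in the formula size.

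\begin{thm}\label{thm:cohn}
There is a constant $\gamma$, depending only on $\FF$, with the following property. Every reversible polynomial with a formula of size $s\ge2$ has a square formula of weight at most $s^\gamma$ whose leaves are $1$, variables and tetrads.
\end{thm}

The strategy is that of Theorem~\ref{thm:squares}, with longer products in place of pairs. Since the subformulas need not be reversible, the identities replacing \eqref{eq:triple} have to hold for arbitrary elements of an algebra with involution. Let $B$ be the free algebra over $\FF$ on symbols $y_1,y_1^*,y_2,y_2^*,\dots$. We give it the involution which reverses words and interchanges $y_i$ with $y_i^*$, and we again write $\{u\}=u+u^*$.

\begin{lem}\label{lem:fifteen}
Let $m$ be a word in $B$ of length $k\ge15$. Then $\{m\}$ is a linear combination of products $\{m_1\}\circ\{m_2\}$, where $m_1$ and $m_2$ are non-empty words of total length $k$.
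\end{lem}

The proof of this lemma is given in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:cohn}]
Let $\cR_d$ be the set of all $\{f_1\cdots f_{14}\}$ with $f_1,\dots,f_{14}\in\cF_d$. As $1\in\cF_d$, this includes the shorter products.

By repeated use of Lemma~\ref{lem:fifteen} and \eqref{eq:polarise}, each $\{y_1\cdots y_k\}$ with $1\le k\le28$ has a square formula whose leaves are elements $\{m\}$, for words $m$ of length at most $14$. We fix these finitely many formulas, and let $c_1$ bound their weights.

Consider an element $\{f_1\cdots f_{14}\}$ of $\cR_{d+1}$. Writing each $f_i$ as a sum or a product of two elements of $\cF_d$ and expanding, we obtain a sum of at most $2^{14}$ terms $\{g_1\cdots g_k\}$, with $k\le28$ and $g_i\in\cF_d$. For each term, we substitute $y_i\mapsto g_i$ and $y_i^*\mapsto g_i^*$, and send the remaining symbols to $0$. This substitution respects the involutions. Since $\cF_d$ is closed under reversal, it sends the leaves of our fixed formulas into $\cR_d$. So every element of $\cR_{d+1}$ has a square formula over $\cR_d$ of weight at most $2^{14}c_1$.

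An element of $\cR_0$ is a scalar multiple of $\{m\}$ for a monomial $m$ of degree at most $14$. There are only finitely many such monomials, up to an order-preserving renaming of the variables. By Cohn's theorem, each $\{m\}$ therefore has a square formula over $1$, the variables and the tetrads, of weight at most some constant $c_0$.

Substituting square formulas of weight at most $w$ for the leaves of a square formula multiplies its weight by at most $w$. Hence every element of $\cR_d$ has a square formula of the required kind and of weight at most $c_0(2^{14}c_1)^d$. If $f$ is reversible, then $f=\frac12\{f\}$, and Lemma~\ref{lem:depth} completes the proof.
\end{proof}

In at most three variables there are no tetrads. Combining Theorems~\ref{thm:jordan} and~\ref{thm:cohn} with Corollary~\ref{cor:continuant}, we obtain the following.

\begin{cor}\label{cor:three}
Let $f$ be a polynomial in at most three variables, with a formula of size $s\ge 2$. Then $E(f)$ can be approximated with invertible factors, in the sense of Theorem~\ref{thm:jordan}, if and only if $f$ is reversible. In this case, $f$ is approximated by a continuant with fewer than $4s^\gamma$ affine arguments.
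\end{cor}

\begin{rem}
The first statement fails in four variables, since a tetrad is reversible but is not a Jordan polynomial. We do not know whether, in four or more variables, every Jordan polynomial with a small formula has a square formula over $\Lambda_1$ of small weight.
\end{rem}

\appendix
\section{Proof of Lemma~\ref{lem:fifteen}}\label{app}

\begin{proof}
Let $B_+$ be the span of the non-empty words, and let $H=\{h\in B_+ : h^*=h\}$. This space is spanned by the elements $\{m\}$ for non-empty words $m$. Let $J\subseteq H$ be the span of all $a\circ b$ with $a,b\in H$. Products of subspaces denote linear spans of products, and we write $[a,b]=ab-ba$.

We first claim that
\begin{equation}\label{eq:absorb}
ju+u^*j\in J\qquad\text{for all } j\in J,\ u\in B.
\end{equation}
This is clear for scalar $u$. For $u\in B_+$, write $u=h+v$ with $h\in H$ and $v^*=-v$. Then $ju+u^*j=j\circ h+[j,v]$, and the first summand lies in $J$. For the second, we use
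$$
[a\circ b,v]=a\circ[b,v]+b\circ[a,v],
$$
together with the fact that $[a,v]$ and $[b,v]$ lie in $H$ whenever $a$ and $b$ do. This proves \eqref{eq:absorb}. It follows that $JB$ is a two-sided ideal, and that $\{w\}\in J$ for every $w\in JB$.

Next, we show that $H^5\subseteq JB$. Modulo $JB$, any two elements of $H$ anticommute. Let $a,b,c,d,e\in H$. The element $t=abcd+dcba$ lies in $H$ and is congruent to $2abcd$. Therefore
$$
0\equiv t\circ e\equiv2(abcde+eabcd)\equiv4abcde\pmod{JB}.
$$

For $a\in H$ and $u\in B$, we have $ua=\{ua\}-au^*$ with $\{ua\}\in H$. So $BH\subseteq HB$. Hence $I=HB$ is a two-sided ideal, and $I^5\subseteq H^5B\subseteq JB$.

Modulo $I$, we have $u^*\equiv-u$ for every $u\in B_+$. Thus $uv\equiv-(uv)^*\equiv-vu$ for all $u,v\in B_+$. For $u,v,w\in B_+$, moving $u$ past $vw$ in one step gives $uvw\equiv-vwu$, while moving it in two steps gives $uvw\equiv vwu$. So $B_+^3\subseteq I$.

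Altogether, $B_+^{15}\subseteq I^5\subseteq JB$. A word $m$ of length $k\ge15$ therefore satisfies $\{m\}\in J$. The space $J$ is spanned by the homogeneous elements $\{m_1\}\circ\{m_2\}$, and taking components of degree $k$ gives the result.
\end{proof}

\end{document}
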